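# Freeze-out temperature and pseudo-entropy from hadron spectra without an assumed flow profile

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study what transverse momentum spectra determine about thermal freeze-out when the flow field and the freeze-out surface are both unknown. Legendre moments of the Cooper–Frye spectrum separate exactly into thermal factors and two source functions shared by all hadrons. For direct Boltzmann emission, or Tsallis emission with a given index $n>5$, we prove that $\langle p_T^2\rangle$ of three species fixes the temperature $T$ and the mean squared flow on any surface. Two species suffice on the blast-wave surface, for any profile. For one species of mass $m$ and bounded flow, the two statistics behave oppositely. A Boltzmann spectrum determines $T$ and the entire transverse flow distribution, although unstably. A Tsallis source with $T>m/n$ has an exact twin at temperature $m/n$, with the same spectrum and pseudo-entropy. Thus a knee in a single-species Tsallis temperature, such as that reported near 7.7 GeV, cannot be established independently of the flow model.

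## I. Introduction

Quantum chromodynamics predicts that hot and dense hadronic matter turns into a quark–gluon plasma. The Beam Energy Scan at RHIC looks for the onset of this change by varying the collision energy [1]. One of its probes is the kinetic freeze-out temperature. This quantity is read from transverse momentum ($p_T$) spectra, in which thermal motion is mixed with collective flow.

Zhang, Gao, Liu and Olimov [2] fitted pion, kaon and proton spectra from 2.70 to 200 GeV with convolutions of Tsallis–Pareto-like functions. Each species was given its own temperature and a single flow velocity. They also defined the pseudo-entropy of a spectrum. Both the temperature and the pseudo-entropy showed a knee near 7.7 GeV, which they proposed as a possible sign of deconfinement.

Other extractions also assume a form for the flow. The blast-wave model [3,4] and its Tsallis version [5,6] prescribe a profile and a surface. Recent analyses use a linear profile [7] or a single velocity [8], and Ref. [8] finds a temperature–velocity correlation of about $-0.95$. The works closest to ours free the flow but take the temperature as input. Guillen and Ollitrault [9] fit an arbitrary velocity distribution, using an approximate particle flux. Stephanov and Yin [10] invert the longitudinal Cooper–Frye integral numerically. Resonance yields give a flow-independent temperature [11], but they do not address what the spectra determine.

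In this paper, the temperature, flow and surface are all unknown, and the flux is exact. We obtain explicit inversion formulas, prove that their solutions are unique, and exhibit a case in which inversion is impossible. To our knowledge these uniqueness and non-uniqueness results are new. The work is analytic and contains no new fit.

Section II gives the derivations. Section III compares the results with earlier extractions and discusses their limits, and Section IV concludes.

## II. Formalism and method

### A. The source

The Cooper–Frye spectrum [12] of species $a$ is

$$
E\frac{dN_a}{d^3p}=C_a\int d\sigma\cdot p\;F,\qquad F=\Big(1+\frac{p\cdot u}{nT}\Big)^{-n}. \tag{1}
$$

The limit $n=\infty$ is Boltzmann statistics. The temperature $T$ and the constants $C_a$ are uniform over the source. The thermal factor $[1+(E-m)/(nT_0)]^{-n}$ of Ref. [2] has this form with $T=T_0-m/n$.

A source is any distribution of cells $(u,d\sigma)$, so event averages are included. No symmetry is assumed. We use spectra integrated over azimuth and rapidity. For a boost-invariant source these are the mid-rapidity spectra per unit rapidity.

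Such spectra are unchanged if a cell is boosted along the beam or rotated about it. We may therefore take $u=(\cosh\rho,\sinh\rho,0,0)$ in each cell. Two rest-frame components of $d\sigma$ are

$$
dV=\cosh\rho\,d\sigma^0-\sinh\rho\,d\sigma^x,\qquad d\sigma_\rho=\cosh\rho\,d\sigma^x-\sinh\rho\,d\sigma^0. \tag{2}
$$

We assume that $\rho$ is bounded, that all rest-frame components of $d\sigma$ are absolutely integrable, and that $V=\int dV>0$. The flow distribution is the distribution of $\rho$ with weight $dV/V$. We define

$$
U=\frac1V\int\sinh^2\!\rho\,dV,\qquad \Xi=-\frac1V\int\sinh\rho\cosh\rho\,d\sigma_\rho. \tag{3}
$$

Here $U$ is the mean squared transverse four-velocity, and $\Xi$ measures the tilt of the surface. Blast-wave surfaces, of constant time or constant longitudinal proper time, have $d\sigma^x=0$ and hence $\Xi=U$. Surfaces with $d\sigma\parallel u$ have $\Xi=0$.

### B. Separation of thermal motion and flow

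The four-velocities $v=p/m$ form a hyperbolic space, on which we use standard harmonic analysis [13]. With $\sinh r=p_T/m$, the metric is $dr^2+\cosh^2\!r\,dy^2+\sinh^2\!r\,d\phi^2$. On functions of $x=\cosh2r$ the Laplacian is $4\partial_x(x^2-1)\partial_x$. Therefore the Legendre function

$$
\Phi(v)=P_\nu\big(1+2p_T^2/m^2\big)
$$

is a smooth eigenfunction with eigenvalue $s^2-1$, where $s=2\nu+1$.

In the rest frame of a cell, write $v=(\cosh\chi,\mathbf e\sinh\chi)$ and expand $\Phi$ in spherical harmonics of $\mathbf e$. The monopole obeys $f''+2\coth\chi\,f'=(s^2-1)f$, whose regular solution is

$$
\varphi_s(\chi)=\frac{\sinh s\chi}{s\sinh\chi}.
$$

The dipole equation has the extra term $-2f/\sinh^2\chi$ on the left. Differentiating the monopole equation shows that its regular solution is $\varphi_s'$. Matching at $\chi\to0$ gives the angular averages

$$
\overline{\Phi}=\varphi_s\,\Phi(u),\qquad \overline{\mathbf e\,\Phi}=\frac{\varphi_s'}{s^2-1}\,\nabla\Phi(u). \tag{4}
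$$

The cases $s=0,1$ are understood as limits.

In this frame $d^3p/E=m^2\sinh^2\!\chi\,d\chi\,d\Omega$ and $d\sigma\cdot p=m(dV\cosh\chi-d\boldsymbol\sigma\cdot\mathbf e\sinh\chi)$. The gradient $\nabla\Phi(u)$ points along the $\rho$ direction. The moment $M_a(\nu)=\int\Phi\,dN_a$ is therefore

$$
M_a(\nu)=A_a(\nu)X(\nu)+B_a(\nu)Y(\nu). \tag{5}
$$

The source enters only through

$$
X=\int P_\nu(\cosh2\rho)\,dV,\qquad Y=-\int\partial_\rho P_\nu(\cosh2\rho)\,d\sigma_\rho, \tag{6}
$$

and the species only through

$$
\begin{aligned}
A_a&=4\pi C_am_a^3\int_0^\infty\sinh^2\!\chi\cosh\chi\;\varphi_s\,F\,d\chi,\\
B_a&=4\pi C_am_a^3\int_0^\infty\sinh^3\!\chi\,\frac{\varphi_s'}{s^2-1}\,F\,d\chi.
\end{aligned} \tag{7}
$$

For real $\nu\ge-1/2$, all integrals converge absolutely when $n>3+2\max(\nu,0)$.

Only the isotropy of $F$ was used. Moreover, by Eq. (4), an isotropic decay adds to the daughter's moment the parent's moment times a source-independent factor. This factor is the daughter multiplicity times its mean $\varphi_s$ in the parent frame. Feed-down thus changes only $A_a$ and $B_a$, in parallel with the two-function decomposition of Ref. [14].

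**Result 1.** *Equation (5) holds for every source and every isotropic local distribution with convergent moments, also after isotropic decays. Any three species that freeze out together satisfy, for each $\nu$,*

$$
\det\big(M_a(\nu),\,A_a(\nu),\,B_a(\nu)\big)_{a=1,2,3}=0. \tag{8}
$$

For Boltzmann statistics put $z=m/T$, so that $\int\sinh^2\!\chi\,\varphi_se^{-z\cosh\chi}d\chi=K_s(z)/z$. Differentiation in $z$ gives $A$. Integration by parts with $(\sinh^2\!\chi\,\varphi_s')'=(s^2-1)\sinh^2\!\chi\,\varphi_s$ gives $B$. We obtain

$$
M(\nu)=4\pi Cm^3z^{-2}\big[(K_s-zK_s')X+K_sY\big]. \tag{9}
$$

### C. Temperature from two or three species

We now consider direct particles with a common $n$, where $5<n\le\infty$. At $\nu=1$ we have $\varphi_3=1+\frac43\sinh^2\chi$, $X=V(1+2U)$ and $Y=4V\Xi$. Dividing Eq. (5) by the yield gives

$$
Q_a\equiv\frac{\langle p_T^2\rangle_a}{m_a^2}=U+W\,g(T/m_a),\qquad W=2+4U+2\Xi. \tag{10}
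$$

Here $g$ is one third of the rest-frame mean of $\sinh^2\chi$. Equation (10) also follows from the usual third-rank moments of kinetic theory. The main task is to show that it can be solved uniquely for $T$.

*An equation for $g$.* Put

$$
\tau=T/m,\quad \delta=1/n,\quad b=1-4\delta,\quad \Lambda=\tau^2-\delta^2,\quad \gamma=\cosh\chi.
$$

Let $G=-\tau\,\partial_\gamma F$, so that $F=(1+\delta\gamma/\tau)G$. Let $\mathbb E$ be the average over $\gamma>1$ with weight $(\gamma^2-1)^{3/2}G$, and set $\ell(\tau)=\mathbb E\gamma$.

Integrate the denominator of $g$ by parts. Treating the numerator in the same way gives $5g=\mathbb E(\gamma^2-1)$. Expressing its $F$ through $G$ instead gives $g=\tau\ell+\delta\,\mathbb E\gamma^2$. Hence

$$
g=\frac{\delta+\tau\ell}{1-5\delta}. \tag{11}
$$

For Boltzmann statistics $\ell=K_3(z)/K_2(z)$.

Next let $\mu_j=\mathbb E[\gamma^j/(\tau+\delta\gamma)]$. Differentiation of the weight gives $\tau\ell'=(1+\delta)(\mu_2-\ell\mu_1)$. The last bracket is the covariance of two increasing functions of $\gamma$, so $\ell'>0$. We also have

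$$
\tau\mu_0+\delta\mu_1=1,\qquad \tau\mu_1+\delta\mu_2=\ell,\qquad (1+\delta)(\mu_2-\mu_0)=5\ell.
$$

The third relation comes from integrating $\partial_\gamma[(\gamma^2-1)^{5/2}G]$. These relations give

$$
(1+\delta)\Lambda\mu_1=b\tau\ell-\delta(1+\delta),\qquad (1+\delta)\Lambda\mu_2=(1+\delta)(\tau-\delta\ell)+5\tau^2\ell,
$$

and consequently

$$
\Lambda\ell'=1+\delta+5\tau\ell-b\ell^2. \tag{12}
$$

The function $\ell$ is smooth for $\tau>0$. When $\delta=0$, the substitution $\gamma=1+\tau\xi$ shows that it is also smooth at $\tau=0$.

*A sign rule.* Suppose that a smooth $f$ obeys $\Lambda f'=\beta-\alpha f$, with $\beta>0$ everywhere and $\alpha(\delta)>0$. Then $f>0$ everywhere. Indeed, $f(\delta)=\beta/\alpha>0$. At any zero of $f$, the derivative has the sign of $\tau-\delta$. This is impossible at the zero nearest to $\delta$ on either side.

*Convexity.* Set $h=\ell-4\tau/b$ and $\eta=3h''+\tau h'''$. Equation (12) and its derivatives give

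$$
\begin{aligned}
\Lambda h'&=1+\delta+4\delta^2/b-(3\tau+bh)\,h,\\
\Lambda(-h')'&=3h-(5\tau+2bh)(-h'),\\
\Lambda(h'')'&=2b\ell'(-h')-(7\tau+2bh)\,h'',\\
\Lambda\eta'&=\Big[\frac{12\delta^2}{\tau}+6b(h-\tau h')\Big]h''-\Big(5\tau+\frac{4\delta^2}{\tau}+2bh\Big)\eta.
\end{aligned} \tag{13}
$$

The last line uses $\Lambda h''''=-(15+6bh')h''-(9\tau+2bh)h'''$. The terms in $\delta^2/\tau$ are absent when $\delta=0$.

At $\tau=\delta$, Eq. (12) factorizes as $(\ell+1)(b\ell-1-\delta)=0$, so $h(\delta)=(1-3\delta)/b>0$. Applying the sign rule to the four lines in turn yields

$$
h>0,\qquad h'<0,\qquad h''>0,\qquad \eta>0.
$$

Write $D=\tau\,d/d\tau$ and $j=\ell+\tau\ell'$, so that $Dg=\tau j/(1-5\delta)$. Then $j>0$, $j'=2\ell'+\tau h''>0$ and $j''=\eta>0$.

The function $j-\tau j'=h-D^2h$ has derivative $-\tau\eta<0$. If it were ever nonpositive, $D^2h$ would exceed a positive constant for all large $\tau$, contradicting $Dh<0$. Thus $\theta=\tau j'/j$ lies in $(0,1)$, and

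$$
\lambda\equiv D\ln Dg=1+\theta,\qquad D\lambda=\theta(1-\theta)+\tau^2\eta/j>0. \tag{14}
$$

*Three species.* Let $m_1<m_2<m_3$, $\tau_a=T/m_a$ and $g_a=g(\tau_a)$. Eliminating $U$ and $W$ from Eq. (10) gives

$$
\frac{Q_1-Q_2}{Q_2-Q_3}=\frac{g_1-g_2}{g_2-g_3}\equiv R_3(T). \tag{15}
$$

Since $g_1-g_2=\int_{\tau_2}^{\tau_1}Dg\,d\ln\tau$, the derivative of $\ln(g_1-g_2)$ in $\ln T$ is a weighted mean of $\lambda$ over $[\tau_2,\tau_1]$. By Eq. (14), it exceeds $\lambda(\tau_2)$. The corresponding derivative for $g_2-g_3$ is below $\lambda(\tau_2)$. Hence $R_3$ is strictly increasing.

*Two species.* Suppose that $\Xi=\zeta U$ with known $\zeta\ge0$, and put $c=2+\zeta$. Equation (10) factorizes:

$$
1+cQ_a=(1+cU)(1+2cg_a),\qquad \frac{1+cQ_1}{1+cQ_2}=\frac{1+2cg_1}{1+2cg_2}\equiv R_2(T). \tag{16}
$$

Because $Dg\to0$ as $\tau\to0$, we have $Dg(\tau_2)=\int_0^{\tau_2}\lambda\,Dg\,d\ln\tau<\lambda(\tau_2)g_2$. The logarithmic derivative of $1+2cg_2$ is therefore below $\lambda(\tau_2)$. It follows that $R_2-1=2c(g_1-g_2)/(1+2cg_2)$ is strictly increasing.

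Suppose instead that the surface is known only to be spacelike or null, with a future-directed normal. Then $|d\sigma_\rho|\le dV$, and the Cauchy–Schwarz inequality gives

$$
U\ge0,\qquad (W-2-4U)^2\le4U(1+U). \tag{17}
$$

Every pair obeying Eq. (17) is realized by a ring of cells with $\sinh^2\rho=U$ and a suitable tilt.

**Result 2.** *For direct emission with a common, given index $5<n\le\infty$:*

*(a) For any source with $Q_2\ne Q_3$, the temperature is the unique root of Eq. (15). Then $W=(Q_1-Q_2)/(g_1-g_2)$ and $U=Q_3-Wg_3$.*

*(b) On blast-wave surfaces ($c=3$) or comoving surfaces ($c=2$), two species determine $T$ and $U$ uniquely through Eq. (16), for every flow profile.*

*(c) On a general spacelike or null surface, the temperatures compatible with $Q_1,Q_2$ are exactly those for which the solution $(U,W)$ of Eq. (10) obeys Eq. (17).*

The temperatures in (c) contain an open interval whenever the inequalities are strict at one of them. The three second moments in (a) therefore cannot be reduced to two.

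### D. One Boltzmann species

Put $t=p_T^2$, $x_0=m_T\cosh\rho/T$ and $x_1=p_T\sinh\rho/T$. Integrating Eq. (1) over rapidity and azimuth gives the familiar form [4]

$$
\frac{dN}{dt}=2\pi C\int\big[d\sigma^0\,m_TK_1(x_0)I_0(x_1)-d\sigma^x\,p_TK_0(x_0)I_1(x_1)\big]. \tag{18}
$$

The functions $K_0(x)+I_0(x)\ln x$ and $xK_1(x)-xI_1(x)\ln x$ are even and entire. Since the flow is bounded, it follows that

$$
\frac{dN}{dt}=H(t)+L(t)\ln(m^2+t),
$$

where $H$ and $L$ are entire and

$$
L(t)=\pi C\int\big[d\sigma^0\,m_TI_1(x_0)I_0(x_1)+d\sigma^x\,p_TI_0(x_0)I_1(x_1)\big]. \tag{19}
$$

Continuing the spectrum once around $t=-m^2$ changes it by $2\pi iL$. Thus the spectrum on any $p_T$ interval determines both the whole spectrum and $L$.

For integers $\nu\ge0$, define

$$
\widetilde M(\nu)=\int_{-m^2}^0P_\nu(1+2t/m^2)\,L(t)\,dt.
$$

To evaluate it, set $t=-m^2\sin^2\vartheta$ and $(z_0,z_1)=(z\cosh\rho,z\sinh\rho)$. Bateman's expansion for order zero (Ref. [15], §11.6), continued to imaginary arguments, reads

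$$
\frac z2I_0(z_0\cos\vartheta)J_0(z_1\sin\vartheta)=\sum_{\nu\ge0}(2\nu+1)I_{2\nu+1}(z)P_\nu(\cosh2\rho)P_\nu(\cos2\vartheta).
$$

By orthogonality,

$$
\mathcal J\equiv\int_0^{\pi/2}I_0(z_0\cos\vartheta)J_0(z_1\sin\vartheta)P_\nu(\cos2\vartheta)\sin\vartheta\cos\vartheta\,d\vartheta=\frac{I_s(z)}zP_\nu(\cosh2\rho).
$$

Equation (19) gives $\widetilde M=2\pi Cm^3\int(d\sigma^0\partial_{z_0}+d\sigma^x\partial_{z_1})\mathcal J$. By Eq. (2), this operator equals $dV\,\partial_z+z^{-1}d\sigma_\rho\,\partial_\rho$. Therefore

$$
\widetilde M(\nu)=2\pi Cm^3z^{-2}\big[(zI_s'-I_s)X-I_sY\big]. \tag{20}
$$

At $\nu=0$ we have $X=V$ and $Y=0$. Dividing Eq. (20) by Eq. (9) then removes the source completely:

$$
\frac{I_2(m/T)}{K_2(m/T)}=\frac2N\int_{-m^2}^0L(t)\,dt. \tag{21}
$$

The left side is strictly monotonic in $T$. For general $\nu$, we eliminate $Y$ between Eqs. (9) and (20) with the Wronskian $z(I_s'K_s-I_sK_s')=1$:

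$$
\frac{X(\nu)}V=\frac{zK_2(z)}N\big[I_s(z)M(\nu)+2K_s(z)\widetilde M(\nu)\big]. \tag{22}
$$

This supplies every polynomial moment of $\cosh2\rho$. By the Weierstrass theorem, these moments determine a distribution of bounded support.

**Result 3.** *For direct Boltzmann emission with bounded transverse flow, the exact spectrum of one species on any $p_T$ interval determines the temperature and the full transverse flow distribution, on an arbitrary surface. They are given by Eqs. (21) and (22).*

Some restriction on the flow is necessary. For any four-velocity $u_0$,

$$
\int\frac{d^3u}{u^0}\,e^{-z'u\cdot u_0}e^{-zu\cdot v}=\frac{4\pi K_1(\omega)}\omega,\qquad \omega^2=z^2+z'^2+2zz'\,u_0\cdot v. \tag{23}
$$

This is symmetric in $z$ and $z'$. Temperature $m/z$ with flow weight $e^{-z'u\cdot u_0}$ therefore gives the same spectrum as temperature $m/z'$ with weight $e^{-zu\cdot u_0}$.

Cutting both weights at a large value of $u\cdot u_0$ removes an exponentially small fraction of the particles. So bounded sources at any two temperatures can have arbitrarily close spectra. Without a prior bound on the flow, the inversion in Result 3 is unstable.

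### E. One Tsallis species

For finite $n$ we have $F\propto(v\cdot u+\kappa)^{-n}$ with $\kappa=nT/m$. We claim that, for $\kappa>1$ and $n>2$,

$$
(v\cdot u_0+\kappa)^{-n}=\mathcal N\int_{u\cdot u_0<\kappa}\frac{d^3u}{u^0}\,(\kappa-u\cdot u_0)^{n-3}(v\cdot u+1)^{-n}, \tag{24}
$$

where $\mathcal N>0$ depends only on $n$ and $\kappa$. The weight has the form of the smearing kernel used in anti-de Sitter bulk reconstruction [16], which suggested the identity.

To prove it, use Poincaré-ball coordinates centred on $u_0$, with $\mathbf x$ representing $u$ and $\mathbf w$ representing $v$. Write $\kappa=(1+r_0^2)/(1-r_0^2)$. Then

$$
\frac{d^3u}{u^0}=\frac{8\,d^3x}{(1-x^2)^3},\qquad v\cdot u+1=\frac{2(1-2\mathbf x\cdot\mathbf w+x^2w^2)}{(1-x^2)(1-w^2)},
$$

$$
\kappa-u\cdot u_0=\frac{2(r_0^2-x^2)}{(1-r_0^2)(1-x^2)},\qquad v\cdot u_0+\kappa=\frac{2(1-r_0^2w^2)}{(1-r_0^2)(1-w^2)}.
$$

The powers of $1-x^2$ cancel in the integrand. With $\mathbf x=r_0\mathbf x'$ and $\mathbf w'=r_0\mathbf w$, the integral is proportional to

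$$
(1-w^2)^n\int_{x'<1}\frac{(1-x'^2)^{n-3}\,d^3x'}{(1-2\mathbf x'\cdot\mathbf w'+x'^2w'^2)^n}\;\propto\;\Big(\frac{1-w^2}{1-w'^2}\Big)^n\int\frac{d^3u'}{u'^0}(v'\cdot u'+1)^{-n}.
$$

The last integral converges and is independent of $v'$ by Lorentz invariance. The prefactor is proportional to $(v\cdot u_0+\kappa)^{-n}$, which proves Eq. (24).

Now multiply Eq. (24) by $d\sigma\cdot p$ and integrate over the source. Each cell $(u_0,d\sigma)$ becomes a positive mixture of cells $(u,d\sigma)$ with $\kappa=1$. Their flow rapidities relative to $u_0$ are at most $\operatorname{arcosh}\kappa$.

**Result 4.** *Every Tsallis source with $n>3$ and $T>m/n$ has a twin at temperature $m/n$, with the same $n$, the same surface and bounded flow. Their full momentum spectra for the species of mass $m$ are identical.*

No observable built from that spectrum can distinguish the two temperatures. The twin depends on $m$, so there is no conflict with Result 2. This degeneracy differs from the known representations of Tsallis laws by fluctuating Boltzmann sources [17]: both sources here have sharp temperatures.

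### F. Pseudo-entropy

We take the pseudo-entropy of Ref. [2] to be $S'=-\sum_ip_i\ln p_i$, where $p_i$ are the probabilities of $p_T$ bins of fixed width. Let $S'_0(m,T,n)$ be its value for a source at rest.

Fix $T$ and $n>5$, and give a blast-wave source a single flow rapidity $\rho$. The $p_i$ are continuous in $\rho$, and $\langle p_T\rangle$ is locally bounded by Eq. (10). Entropy is continuous on distributions of bounded mean, so $S'$ is continuous in $\rho$.

Let $(E^*,\mathbf k)$ be the rest-frame momentum. The flux weights its distribution by $1+k_x\tanh\rho/E^*\le2$. As $\rho\to\infty$, the variable $p_Te^{-\rho}$ tends to $(E^*+k_x)/2$, which has no atoms, while the rescaled bins shrink to zero width. Hence $\max_ip_i\to0$ and $S'\ge-\ln\max_ip_i\to\infty$.

**Result 5.** *At fixed temperature, flow alone makes $S'$ take every value in $[S'_0,\infty)$. In contrast, the rest-frame pseudo-entropy $S'_0$ is uniquely determined by the moments in Result 2(a) or 2(b), whatever the flow.*

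## III. Results and discussion

### A. Comparison with earlier extractions

For the Boltzmann blast wave, $K_4=K_2+6K_3/z$ turns Eq. (16) into

$$
1+\frac{3\langle p_T^2\rangle}{m^2}=(1+3U)\,\frac{K_4(m/T)}{K_2(m/T)}. \tag{25}
$$

This holds for every velocity and density profile. At $U=0$ it gives the static value $\langle p_T^2\rangle=2mTK_3/K_2$. For slow, heavy particles it gives $\langle p_T^2\rangle/2m\simeq T+mU/2$. That is the familiar mass dependence used to separate temperature from flow [18]. Equations (10) and (25) are its exact relativistic forms.

Result 2 removes the velocity profile assumed in Refs. [2,5–8], and part (a) also removes the assumed surface. Relative to Ref. [9], Result 3 uses the exact flux and obtains $T$ from the spectral shape. It also shows that, for Boltzmann emission with bounded flow, the observed temperature–flow degeneracy is poor conditioning and never exact. For Tsallis emission with $nT>m$, Result 4 shows that it is exact.

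The multi-species inversions need no analytic continuation. Near $T=100$ MeV, tabulated Bessel functions give $g\simeq2.4$, $0.32$ and $0.14$ for pions, kaons and protons. Using $Dg=1+6g-\ell^2$ for Boltzmann statistics, we find

$$
\frac{d\ln R_3}{d\ln T}\simeq0.33,\qquad \frac{d\ln R_2}{d\ln T}\simeq1.1\quad(\pi,\ p;\ c=3).
$$

A 3% error on the measured ratio thus gives about 9% on $T$ for an unknown surface, and about 3% for the blast-wave surface.

### B. Tendencies of parameters

In the convention of Ref. [2], $\kappa=nT_0/m-1$ and the twin temperature is $T_0'=2m/n$. Table 1 evaluates these for its central $\pi^-$ fits, using its constituent mass $m=0.31$ GeV.

**Table 1.** Parameters $n$ and $T_0$ from Ref. [2] for $\pi^-$ in 0–5% Au–Au collisions, with the corresponding twin temperatures.

| $\sqrt{s_{NN}}$ (GeV) | $n$ | $T_0$ (MeV) | $\kappa$ | $T_0'$ (MeV) |
|---|---|---|---|---|
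| 2.70 | 20.6 | 104 | 5.91 | 30.1 |
| 4.30 | 18.2 | 141 | 7.28 | 34.1 |
| 7.7 | 17.8 | 165 | 8.47 | 34.8 |
| 11.5 | 16.0 | 168 | 7.67 | 38.8 |
| 39 | 10.1 | 179 | 4.83 | 61.4 |
| 200 | 6.7 | 189 | 3.08 | 92.5 |

Every entry has $\kappa>1$, so Result 4 applies. The fitted temperature rises by 61 MeV up to 7.7 GeV and by 24 MeV afterwards. The twin rises by 5 MeV and then by 58 MeV. The same local distributions therefore admit a temperature curve with no saturation at 7.7 GeV.

We do not propose the twin values as physical. Also, the quark convolution of Ref. [2] is not of Cooper–Frye form, so the table concerns its thermal factor used as a local distribution. The example shows that the energy dependence of a single-species Tsallis temperature reflects the assumed flow. Likewise, by Result 5, any pseudo-entropy curve lying above $S_0'$ can be produced at constant temperature.

A knee in the temperature obtained from Eq. (15) would be free of this ambiguity. We neither confirm nor exclude such a knee.

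### C. Further discussions

Reference [2] interprets species-dependent parameters as successive freeze-out. Equation (8) provides a test that requires no flow model. If no single temperature satisfies it for all measured species and orders, then common isothermal freeze-out with the assumed local distributions is excluded for every flow and surface.

The results have the following limits.

- The moments require the whole $p_T$ range, so unmeasured regions must be extrapolated. Sources without boost invariance also require integration over rapidity.
- Result 1 includes quantum statistics, feed-down and species-dependent indices such as those of Ref. [7]. We have not proved uniqueness of the root in those cases. Feed-down will matter for pions.
- Viscous anisotropies and temperature variations over the surface are not covered.

## IV. Summary and Conclusions

Legendre moments separate thermal motion from flow exactly in the Cooper–Frye formula. For direct Boltzmann or Tsallis emission with given $n>5$, three values of $\langle p_T^2\rangle$ uniquely determine the freeze-out temperature, the mean squared flow and the rest-frame pseudo-entropy on any surface. Two values suffice for any blast-wave profile.

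With bounded flow, one Boltzmann spectrum determines the temperature and the whole transverse flow distribution, although unstably. One Tsallis spectrum with $nT>m$ does not determine the temperature. A flow-independent test of the proposed change near 7.7 GeV with Tsallis spectra therefore requires several species, and Eqs. (8) and (15) provide such a test.

**Data Availability.** No new data were produced. The inputs to Table 1 are from Ref. [2].
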